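\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal{O}}

\title[Ehrhart coefficients of key polynomials]{Ehrhart coefficients of key polynomials from Minkowski summands of Gelfand-Tsetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Setting all variables to $1$ in the key polynomial of a permutation $w$ and a dilated partition $t\lambda$ gives a polynomial in $t$, the Hilbert polynomial of a Schubert variety. Alexandersson and Alhajjar conjectured that its coefficients are nonnegative. This is known when $w$ avoids $312$ and when $\lambda$ is a rectangle.

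We prove three cases of the conjecture that place no restriction on $w$. The quadratic coefficient is nonnegative for every $\lambda$. All coefficients are nonnegative when $\lambda$ is a rectangle with an extended first row, and also when the nonzero differences $\lambda_k-\lambda_{k+1}$ have sufficiently different sizes. The full conjecture remains open. Our proofs treat the Minkowski summands of the Gelfand-Tsetlin polytope one at a time. We conclude with a positive formula for the linear coefficient of the Hilbert polynomial of any Richardson variety.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Key polynomials are the characters of Demazure modules in type $A$. They interpolate between monomials and Schur polynomials. Just as a Schur polynomial records the lattice points of the Gelfand-Tsetlin polytope $\GT(\lambda)$, a key polynomial records the lattice points in a union of its faces \cite{KST}.

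Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a partition and let $w=s_{i_1}\cdots s_{i_m}$ be a reduced word in $S_n$. The \textbf{key polynomial} is
\[
\kappa_{w,\lambda}=\pi_{i_1}\cdots\pi_{i_m}(x^\lambda),\qquad\text{where}\qquad \pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}}.
\]
Put $K_w(\lambda)=\kappa_{w,\lambda}(1,\dots,1)$. Then $K_w(t\lambda)$ is a polynomial in $t$, namely the Ehrhart polynomial of the union of faces above. Alexandersson and Alhajjar \cite[Conjecture 10]{AA} proposed the following.

\medskip

\noindent{\bf Conjecture 1.} {\it For every $w\in S_n$ and every partition $\lambda$, the polynomial $K_w(t\lambda)$ has nonnegative coefficients.}

\medskip

For the longest permutation this is Weyl's dimension formula. For rectangular $\lambda$ it follows from the theorem of Ferroni, Morales, and Panova \cite{FMP} on order polynomials of skew shapes. Their theorem also handles the coefficient of $t$ in general, because that coefficient is additive in $\lambda$. Jochemko and Menon \cite{JM} proved Conjecture~1 for $312$-avoiding $w$, where the union of faces is a single marked order polytope. For arbitrary $w$ and $\lambda$ we know of no earlier result on the coefficient of $t^2$. This is the first coefficient that can be negative for generalized permutahedra: their linear Ehrhart coefficients are nonnegative \cite{CL,JR}, but their quadratic ones need not be \cite{LiShao}.

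Our approach has a parallel in the work of Liu, M\'esz\'aros, and St.~Dizier \cite{LMS}, who study characters built from Demazure operators through Minkowski sums of Gelfand-Tsetlin polytopes. Write $\omega_k=(1^k0^{n-k})$ and call $a_k=\lambda_k-\lambda_{k+1}$ the $k$th \textbf{gap} of $\lambda$. Up to translation,
\begin{equation}\label{eq:minkowski}
\GT(\lambda)=a_1\GT(\omega_1)+\cdots+a_{n-1}\GT(\omega_{n-1}).
\end{equation}
In \cite{LMS} each summand is described in two ways: its vertices are the lattice paths in a rectangle, and its image under the weight map is a hypersimplex. Lattice paths also appear when we split off one summand exactly, and hypersimplices when we find the first-order effect of any other summand.

The number $K_w(\lambda)$ is a polynomial in the gaps $a_1,\dots,a_{n-1}$. Our first theorem is about this polynomial.

\begin{theorem}\label{thm:low}
Let $w\in S_n$. For all $k,l\in[n-1]$ and $m\geq0$, the coefficient of $a_ka_l^m$ in $K_w$ is nonnegative, and it is weakly increasing in $w$ in Bruhat order. For every $\lambda$ and $d\in\{1,2\}$, the coefficient of $t^d$ in $K_w(t\lambda)$ is positive whenever $K_w(t\lambda)$ has degree at least $d$.
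\end{theorem}

For two families of partitions we obtain all of the coefficients.

\begin{theorem}\label{thm:all}
Conjecture~1 holds for every $w\in S_n$ in each of the following cases.
\begin{enumerate}
\item[(a)] For some $l$, the indices of the nonzero gaps of $\lambda$ lie in $\{1,l\}$, or they lie in $\{l,n-1\}$. This includes all hooks and all partitions with two rows.
\item[(b)] Of any two nonzero gaps with different indices, one is at least $N$ times the other. Here $N$ is a constant depending only on $n$.
\end{enumerate}
\end{theorem}

These theorems do not settle Conjecture~1 in full. Remark~\ref{rem:stop} explains where the method stops.

Splitting off a summand replaces a Schubert variety by a collection of Richardson varieties $X_w^v$, so we need their Hilbert polynomials to first order. For $u\in S_n$ write $u[k]=\{u(1),\dots,u(k)\}$. For $v\leq w$ and $S\subseteq[n]$, define
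\[
\rk_k^{v,w}(S)=\max_{v\leq u\leq w}|S\cap u[k]|
\]
and
\begin{equation}\label{eq:c}
c_k(v,w)=\sum_{\varnothing\neq S\subsetneq[n]}\frac{(|S|-1)!\,(n-|S|-1)!}{(n-1)!}\Bigl(\rk_k^{v,w}(S)-|S\cap v[k]|\Bigr).
\end{equation}
Every term of \eqref{eq:c} is nonnegative and weakly increasing in $w$. We set $c_k(v,w)=0$ if $v\not\leq w$.

\begin{theorem}\label{thm:linear}
For $v\leq w$, the coefficient of $t$ in the Hilbert polynomial $\chi(X_w^v,L_{t\lambda})$ is $\sum_k a_k\,c_k(v,w)$.
\end{theorem}

Section~\ref{sec:split} fixes the geometric notation and deduces Theorems~\ref{thm:low} and~\ref{thm:all} from Theorem~\ref{thm:linear}. Section~\ref{sec:hyper} proves Theorem~\ref{thm:linear} and gives some consequences.

\section{Splitting off a Gelfand-Tsetlin summand}
\label{sec:split}

\subsection{Background}

Let $\Fl_n$ be the variety of complete flags $V_1\subset\cdots\subset V_n=\mathbb C^n$. Let $T$, $B$, and $B^-$ be the groups of diagonal, upper triangular, and lower triangular matrices. We identify $u\in S_n$ with the $T$-fixed flag in which $V_k$ is spanned by the $e_i$ with $i\in u[k]$. Put $X_w=\overline{Bw}$ and $X^v=\overline{B^-v}$. The \textbf{Richardson variety} is $X_w^v=X_w\cap X^v$.

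Let $L_i=(V_i/V_{i-1})^*$ and $L_\lambda=\bigotimes_iL_i^{\lambda_i}$. We work in the Grothendieck ring $K(\Fl_n)\otimes\mathbb R$ and use the same letter for a vector bundle and its class. For a subvariety $Y$, the Euler characteristic $\chi(Y,\cdot)$ is a linear functional on this ring. We use the following standard facts.

\begin{theorem}\label{thm:facts}
Let $v,w\in S_n$.
\begin{enumerate}
\item[(i)] {\rm\cite[Chapter 3]{BK}} For every partition $\lambda$, we have $K_w(\lambda)=\chi(X_w,L_\lambda)$.
\item[(ii)] {\rm\cite[Section 4]{Brion}} We have $[\cO_{X_w}][\cO_{X^v}]=[\cO_{X_w^v}]$. The variety $X_w^v$ is empty unless $v\leq w$. If $v\leq w$, it is irreducible of dimension $\ell(w)-\ell(v)$, its $T$-fixed points are the $u$ with $v\leq u\leq w$, and $\chi(\cO_{X_w^v})=1$.
\item[(iii)] {\rm\cite[Section 4]{Brion}} If $v\leq w$, there are a smooth irreducible projective $T$-variety $Z$ with finitely many fixed points and an equivariant surjection $f\colon Z\to X_w^v$ with $Rf_*\cO_Z=\cO_{X_w^v}$. (It is a fiber product of two Bott-Samelson varieties.)
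\item[(iv)] {\rm\cite{KLS}} If $v\leq w$ and $\varphi$ is the projection of $\Fl_n$ to a partial flag variety, then $R\varphi_*\cO_{X_w^v}=\cO_{\varphi(X_w^v)}$.
\end{enumerate}
\end{theorem}

Since $L_{\omega_k}-1$ is nilpotent, we may define $h_k=\log L_{\omega_k}$. The bundle $L_{\omega_n}$ is trivial, so
\begin{equation}\label{eq:exp}
\chi(Y,L_\lambda)=\chi\bigl(Y,\exp(a_1h_1+\cdots+a_{n-1}h_{n-1})\bigr).
\end{equation}
This exhibits $\chi(Y,L_\lambda)$ as a polynomial in the gaps. The coefficient of $t^d$ in $\chi(Y,L_{t\lambda})$ is its homogeneous part of degree $d$. In this notation, Theorem~\ref{thm:linear} says that $\chi(X_w^v,h_k)=c_k(v,w)$.

\subsection{Lattice paths and order polynomials}

Fix $l\in[n-1]$. The vertices of the summand $\GT(\omega_l)$ in \eqref{eq:minkowski} are lattice paths, which we regard as partitions $\mu$ inside the $l\times(n-l)$ rectangle. The lattice points of $b\GT(\omega_l)$ correspond to chains $\mu^1\subseteq\cdots\subseteq\mu^b$ of such partitions. Let $\Omega_\mu(b)$ be the number of these chains with $\mu^b=\mu$. This is the \textbf{order polynomial} of the poset of boxes of $\mu$. It has degree $|\mu|$, and $\Omega_\varnothing=1$.

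\begin{theorem}[\cite{FMP}]\label{thm:fmp}
For every partition $\mu$, the polynomial $\Omega_\mu(b)$ has nonnegative coefficients.
\end{theorem}

Let $v_\mu$ be the permutation with no descent outside position $l$ such that $v_\mu(i)=i+\mu_{l+1-i}$ for $i\leq l$. Then $X^{v_\mu}$ is the preimage of the opposite Schubert variety of codimension $|\mu|$ indexed by $\mu$ in the Grassmannian $\Gr(l,n)$.

\begin{proposition}\label{prop:split}
For every $w\in S_n$, the following identity holds as polynomials in $b$ and the gaps of $\nu$:
\[
K_w(b\omega_l+\nu)=\sum_{\mu\,:\,v_\mu\leq w}\Omega_\mu(b)\,\chi(X_w^{v_\mu},L_\nu).\tag{$*$}
\]
\end{proposition}

\begin{proof}
Write $\cO^\mu=[\cO_{X^{v_\mu}}]$. We have $L_{\omega_l}^{-1}=1-\cO^{(1)}$. Lenart's Pieri rule \cite{Lenart}, pulled back from $\Gr(l,n)$, therefore gives
\[
L_{\omega_l}^{-1}\,\cO^\mu=\sum_{\theta}(-1)^{|\theta/\mu|}\cO^\theta.
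\]
The sum is over $\theta\supseteq\mu$ in the rectangle such that $\theta/\mu$ has at most one box in each row and each column. The coefficients are the values of the M\"obius function of Young's lattice. Inverting gives $L_{\omega_l}\cO^\mu=\sum_{\theta\supseteq\mu}\cO^\theta$.

Apply this $b$ times to $\cO^\varnothing=1$ to get $L_{\omega_l}^b=\sum_\mu\Omega_\mu(b)\cO^\mu$. Now multiply by $L_\nu[\cO_{X_w}]$, take Euler characteristics, and use parts (i) and (ii) of Theorem~\ref{thm:facts}.
\end{proof}

\subsection{Leading monomials and the main theorems}

Applying $(*)$ repeatedly to the largest partition in the sum produces a positive coefficient in each degree.

\begin{lemma}\label{lem:leading}
Fix distinct $k_1,\dots,k_r\in[n-1]$, and let $K$ be the polynomial obtained from $K_w$ by setting all other gaps to $0$. Let $D_j$ be the dimension of the image of $X_w$ under the map $\varphi_j\colon V_\bullet\mapsto(V_{k_1},\dots,V_{k_j})$, with $D_0=0$.
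\begin{enumerate}
\item[(i)] Every monomial $\prod_ia_{k_i}^{m_i}$ of $K$ satisfies $m_1+\cdots+m_j\leq D_j$ for all $j$.
\item[(ii)] For $0\leq d\leq D_r$, the monomial with $m_1+\cdots+m_j=\min(d,D_j)$ for all $j$ has positive coefficient in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, the coefficient of $\prod_ia_{k_i}^{m_i}$ is a positive multiple of $\chi(X_w,\prod_ih_{k_i}^{m_i})$. The pushforward of $[\cO_{X_w}]\prod_{i>j}h_{k_i}^{m_i}$ along $\varphi_j$ is a combination of sheaves supported in dimension at most $D_j$. For $i\leq j$, the class $h_{k_i}$ is the pullback of the logarithm of a line bundle on the target of $\varphi_j$. Multiplying by such a logarithm lowers the dimension of support. Thus (i) follows from the projection formula.

We prove (ii) by induction on $r$, for all $w$ at once. If $r=0$, then $K=1$. Otherwise put $l=k_1$ and factor $w=v_\theta w'$ with $w'\in S_l\times S_{n-l}$. The lengths of the two factors add, $|\theta|=D_1$, and $v_\mu\leq w$ if and only if $\mu\subseteq\theta$.

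Suppose $d\leq D_1$. The monomial in question is then $a_l^d$. By $(*)$ with $\nu=0$, its coefficient is the coefficient of $b^d$ in $\sum_{\mu\subseteq\theta}\Omega_\mu(b)$. Every $\mu$ contributes nonnegatively by Theorem~\ref{thm:fmp}, and any $\mu$ of size $d$ contributes positively.

Suppose $d>D_1$, so that $m_1=D_1$. Only $\mu=\theta$ contributes to the coefficient of $b^{D_1}$ in $(*)$. The variety $X_w^{v_\theta}$ is the fiber of $\varphi_1\colon X_w\to\Gr(l,n)$ over the point $\varphi_1(w)$. This fiber is irreducible of dimension $\ell(w')$ and contains the translate $v_\theta X_{w'}$, so it equals that translate. Hence the coefficient of $a_l^{D_1}$ in $K$ is a positive multiple of $K_{w'}$, restricted to the variables $a_{k_2},\dots,a_{k_r}$.

The $B$-orbit of $\varphi_1(w)$ is dense in $\varphi_1(X_w)$, and the fibers over it are translates of $X_{w'}$. So the dimensions attached to $w'$ and $k_2,\dots,k_r$ are $D_2-D_1,\dots,D_r-D_1$. The induction hypothesis in degree $d-D_1$ finishes the proof.
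\end{proof}

We can now prove the first two theorems, using Theorem~\ref{thm:linear}.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Write $[b^m]$ for coefficient extraction. Taking $\nu=0$ in $(*)$ gives
\[
[a_l^{m+1}]K_w=\sum_{\mu\,:\,v_\mu\leq w}[b^{m+1}]\Omega_\mu(b).
\]
For $k\neq l$, taking $\nu=a_k\omega_k$ and applying Theorem~\ref{thm:linear} gives
\begin{equation}\label{eq:mixed}
[a_ka_l^m]K_w=\sum_\mu c_k(v_\mu,w)\,[b^m]\Omega_\mu(b).
\end{equation}
By Theorem~\ref{thm:fmp} and \eqref{eq:c}, both expressions are nonnegative and weakly increasing in $w$.

Every monomial of degree $1$ or $2$ has the form $a_ka_l^m$, so the coefficients of $t$ and $t^2$ in $K_w(t\lambda)$ are nonnegative. Let $k_1,\dots,k_r$ index the nonzero gaps of $\lambda$. If $K_w(t\lambda)$ has degree at least $d$, then $d\leq D_r$ by Lemma~\ref{lem:leading}(i). Part (ii) of that lemma supplies a positive term of degree $d$.
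\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(a) Let $\varphi\colon\Fl_n\to\mathbb P^{n-1}$ send a flag to $V_1$. For $v_\mu\leq w$, the image $\varphi(X_w^{v_\mu})$ is closed, irreducible, and $T$-stable. It is therefore a coordinate subspace, say of dimension $e_\mu$. Since $L_{\omega_1}=\varphi^*\cO(1)$, Theorem~\ref{thm:facts}(iv) and $(*)$ give
\begin{equation}\label{eq:hook}
K_w(a\omega_1+b\omega_l)=\sum_{\mu\,:\,v_\mu\leq w}\Omega_\mu(b)\binom{a+e_\mu}{e_\mu}.
\end{equation}
Every factor on the right has nonnegative coefficients. The case $\{l,n-1\}$ is the same, with $\varphi$ sending a flag to the point $V_{n-1}$ of the dual projective space.

(b) Choose $N\geq1$ so that, for every $w\in S_n$, each nonzero coefficient of $K_w$ has absolute value greater than $1/N$ times the sum of the absolute values of all its coefficients. List the nonzero gaps of $\lambda$ so that $a_{k_j}\geq Na_{k_{j+1}}$ for all $j<r$, and use the notation of Lemma~\ref{lem:leading}. The coefficient of $t^d$ vanishes for $d>D_r$, so assume $d\leq D_r$.

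Let $M$ be the monomial in part (ii) of the lemma, and let $M'$ be any other monomial of degree $d$ in $K$. Write $P_j$ and $P_j'$ for the partial sums of their exponents. Part (i) gives $P_j'\leq P_j$ for all $j$, and at least one of these inequalities is strict. Evaluating at the gaps of $\lambda$,
\[
\frac{M'}{M}=\prod_{j=1}^{r-1}\Bigl(\frac{a_{k_{j+1}}}{a_{k_j}}\Bigr)^{P_j-P_j'}\leq\frac1N.
\]
By the choice of $N$, the positive term containing $M$ outweighs all the other terms of degree $d$ together.
\end{proof}

\begin{example}
The permutation $w=3412$ contains both $312$ and $231$. Its Schubert variety consists of the flags with $V_1\subset\langle e_1,e_2,e_3\rangle$ and $e_1\in V_3$. Take $l=3$. The partitions in \eqref{eq:hook} are $\varnothing$, $(1)$, and $(1,1)$, with $e_\mu=2,2,1$. Thus
\[
K_w(a\omega_1+b\omega_3)=(1+b)\binom{a+2}{2}+\binom{b+1}{2}(a+1).
\]
This equals $\binom{a+2}2\binom{b+2}2-\binom{a+1}2\binom{b+1}2$. That is the expected answer, since the pairs $(V_1,V_3)$ form a hypersurface of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^2$. The coefficient of $ab$ is $1\cdot\frac32+\frac12\cdot1=2$, as in \eqref{eq:mixed}.
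\end{example}

\begin{remark}\label{rem:stop}
Conjecture~1 would follow if multiplication by each $h_k$ preserved nonnegativity in the basis $[\cO_{X^v}]$. On a Grassmannian this is true, and it is essentially the argument of \cite{FMP}. It fails already on $\Fl_3$. There the Chevalley formula and $\chi(X^{132},h_1)=\frac32$ give
\[
h_1[\cO_{X^{132}}]=[\cO_{X^{231}}]+[\cO_{X^{312}}]-\tfrac12[\cO_{X^{321}}].
\]
Theorem~\ref{thm:linear} absorbs these signs for one factor $h_k$, but we cannot iterate it. In particular, we have not determined the sign of the coefficient of $a_ja_ka_l$ for three distinct indices.
\end{remark}

\section{Linear coefficients as sums over hypersimplices}
\label{sec:hyper}

In this section we prove Theorem~\ref{thm:linear}. We first write $h_k$ in terms of bundles whose weights lie in hypersimplices. Every lattice point of a hypersimplex is a vertex, so each weight can then be read off from a single fixed point.

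\subsection{Background on localization}

Let $x_i$ be the character by which $T$ acts on the $i$th coordinate function of $\mathbb C^n$. For $S\subseteq[n]$, put $x_S=\prod_{i\in S}x_i$ and $L_S=\bigotimes_{i\in S}L_i$, and let $1_S$ be the indicator vector of $S$. The fiber of $L_S$ at the fixed point $u$ has character $x_{u(S)}$. The \textbf{hypersimplex} $\Delta_{j,n}$ is the convex hull of the vectors $1_S$ with $|S|=j$.

Let $Z$ be a smooth projective $T$-variety whose set $Z^T$ of fixed points is finite. For an equivariant vector bundle $E$, the \textbf{equivariant Euler characteristic} $\chi^T(Z,E)$ is the alternating sum of the characters of the $H^i(Z,E)$. It is a Laurent polynomial whose value at $x=(1,\dots,1)$ is $\chi(Z,E)$. The Atiyah-Bott formula \cite{AB} states that
\begin{equation}\label{eq:ab}
\chi^T(Z,E)=\sum_{z\in Z^T}\frac{\operatorname{char}(E_z)}{\prod_\beta(1-x^\beta)},
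\end{equation}
where $\beta$ runs over the weights of the cotangent space at $z$. We will expand the denominators in a generic direction, as Fink and Speyer \cite{FS} do for torus orbit closures in Grassmannians.

\subsection{The linear coefficient}

\begin{lemma}\label{lem:integral}
For $p\in(0,1)$, put $P_p(S)=p^{|S|}(1-p)^{n-|S|}$. In $K(\Fl_n)\otimes\mathbb R$ we have $\sum_SP_p(S)L_S=1$ and
\[
h_k=\int_0^1\sum_{S\subseteq[n]}P_p(S)\bigl(|S\cap[k]|-kp\bigr)L_S\,\frac{dp}{p(1-p)}.
\]
\end{lemma}

\begin{proof}
The bundles $L_i$ are the subquotients of a filtration of a trivial bundle of rank $n$. Hence $\sum_{|S|=j}L_S=\binom nj$, and so
\[
\prod_{i=1}^n(1-p+pL_i)=\sum_SP_p(S)L_S=1.
\]
For each $i$, it follows that
\[
\sum_SP_p(S)\bigl(1_S(i)-p\bigr)L_S=p(1-p)(L_i-1)\prod_{j\neq i}(1-p+pL_j)=p(1-p)\,\frac{L_i-1}{1+p(L_i-1)}.
\]
The last fraction is the derivative in $p$ of $\log(1+p(L_i-1))$, so its integral over $[0,1]$ is $\log L_i$. Summing over $i\leq k$ gives the formula.
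\end{proof}

For the rest of this subsection, $Z$ is a smooth irreducible projective $T$-variety with finitely many fixed points and with $\chi(Z,\cO_Z)=1$. We are also given an equivariant map $f\colon Z\to\Fl_n$. We omit $f^*$ from the notation and put
\[
\rk_k^Z(S)=\max_{u\in f(Z^T)}|S\cap u[k]|.
\]

\begin{lemma}\label{lem:vertex}
For all $j$ and $k$,
\[
\sum_{|S|=j}|S\cap[k]|\,\chi(Z,L_S)=\sum_{|S|=j}\rk_k^Z(S).
\]
\end{lemma}

\begin{proof}
Call $\xi\in\mathbb R^n$ generic if $\langle\beta,\xi\rangle\neq0$ for every cotangent weight $\beta$ at every fixed point. Give $x^m$ the degree $\langle m,\xi\rangle$. Expand each factor in \eqref{eq:ab} as a series of decreasing degree:
\[
\frac1{1-x^\beta}=
\begin{cases}
1+x^\beta+x^{2\beta}+\cdots&\text{if }\langle\beta,\xi\rangle<0,\\
-x^{-\beta}-x^{-2\beta}-\cdots&\text{if }\langle\beta,\xi\rangle>0.
\end{cases}
\]
Call $z\in Z^T$ \textbf{extreme} if all of its cotangent weights have negative degree. The expansion of $\prod_\beta(1-x^\beta)^{-1}$ is $1$ plus terms of negative degree when $z$ is extreme. Otherwise it has only terms of negative degree.

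First take $E=\cO_Z$. Every monomial of $\chi^T(Z,\cO_Z)$ has degree at most $0$ for every generic $\xi$, so this Laurent polynomial is constant. Its constant term is the number of extreme points, and its value is $1$. Thus there is exactly one extreme point $z_\xi$. Put $u_\xi=f(z_\xi)$.

We claim that
\begin{equation}\label{eq:max}
\langle1_{u[k]},\xi\rangle\leq\langle1_{u_\xi[k]},\xi\rangle\qquad\text{for all }u\in f(Z^T).
\end{equation}
Let $p_I$ denote a Pl\"ucker coordinate of $V_k$. The coordinate $p_{u_\xi[k]}$ does not vanish at $z_\xi$, and $p_{u[k]}$ is not identically zero on $Z$. Since $Z$ is irreducible, $p_{u[k]}/p_{u_\xi[k]}$ is a nonzero element of the local ring at $z_\xi$. It is a weight vector of weight $1_{u[k]}-1_{u_\xi[k]}$. Its lowest-order term lies in a symmetric power of the cotangent space, so this weight is a sum of cotangent weights at $z_\xi$. This proves \eqref{eq:max}.

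Now take $E=\bigoplus_{|S|=j}L_S^{\oplus|S\cap[k]|}$. At a fixed point with image $u$, its fiber has character
\[
\sum_{|R|=j}|R\cap u[k]|\,x_R.
\]
Every exponent $m$ occurring in $\chi^T(Z,E)$ therefore satisfies $\langle m,\xi\rangle\leq\max_{|R|=j}\langle1_R,\xi\rangle$ for every generic $\xi$. By continuity the same holds for all $\xi$, so $m\in\Delta_{j,n}$. Being a lattice point, $m$ equals $1_R$ for some $j$-element set $R$.

Fix such an $R$, and choose a generic $\xi$ with $|\xi_i-1_R(i)|<1/(2n)$ for all $i$. Then $x_R$ has strictly larger degree than $x_{R'}$ for every other $j$-element set $R'$. So only the extreme point contributes to the coefficient of $x_R$, and that coefficient is $|R\cap u_\xi[k]|$.

For every set $I$, the number $\langle1_I,\xi\rangle$ is within less than $1/2$ of the integer $|R\cap I|$. Hence \eqref{eq:max} gives $|R\cap u_\xi[k]|=\rk_k^Z(R)$. We conclude that
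\[
\chi^T(Z,E)=\sum_{|R|=j}\rk_k^Z(R)\,x_R.
\]
Setting every $x_i=1$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:general}
For any $k$-element set $I\subseteq[n]$,
\[
\chi(Z,h_k)=\sum_{\varnothing\neq S\subsetneq[n]}\frac{(|S|-1)!\,(n-|S|-1)!}{(n-1)!}\Bigl(\rk_k^Z(S)-|S\cap I|\Bigr).
\]
\end{proposition}

\begin{proof}
Apply $\chi(Z,\cdot)$ to Lemma~\ref{lem:integral}. The weight $P_p(S)$ depends only on $|S|$, so Lemma~\ref{lem:vertex} applies to the terms containing $|S\cap[k]|$. The remaining terms are handled by $\sum_SP_p(S)\chi(Z,L_S)=1$ and $kp=\sum_SP_p(S)|S\cap I|$. This gives
\[
\chi(Z,h_k)=\int_0^1\sum_SP_p(S)\Bigl(\rk_k^Z(S)-|S\cap I|\Bigr)\frac{dp}{p(1-p)}.
\]
The terms $S=\varnothing$ and $S=[n]$ vanish. For the others, use
\[
\int_0^1p^{j-1}(1-p)^{n-j-1}\,dp=\frac{(j-1)!\,(n-j-1)!}{(n-1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
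Take $f\colon Z\to X_w^v$ as in Theorem~\ref{thm:facts}(iii). The projection formula gives $\chi(Z,\cO_Z)=1$ and $\chi(Z,h_k)=\chi(X_w^v,h_k)$. The fiber of $f$ over a fixed point is nonempty, projective, and $T$-stable, so it contains a fixed point. Therefore $f(Z^T)$ is the Bruhat interval $[v,w]$, and $\rk_k^Z=\rk_k^{v,w}$. Proposition~\ref{prop:general} with $I=v[k]$ now gives $\chi(X_w^v,h_k)=c_k(v,w)$. The theorem follows from \eqref{eq:exp}.
\end{proof}

\subsection{Consequences}

The monotonicity in Theorem~\ref{thm:low} lets us compare any $w$ with the longest permutation, for which Weyl's formula applies.

\begin{corollary}
For $d\in\{1,2\}$ and every $w\in S_n$, the coefficient of $t^d$ in $K_w(t\lambda)$ lies between $0$ and the coefficient of $t^d$ in
\[
\prod_{i<j}\Bigl(1+t\,\frac{\lambda_i-\lambda_j}{j-i}\Bigr).
\]
\end{corollary}

Proposition~\ref{prop:general} depends only on the images of the fixed points. As a result, the linear coefficient of $K_w(t\lambda)$ does not detect weight multiplicities.

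\begin{corollary}\label{cor:newton}
The polynomial $K_w(t\lambda)$ has the same linear coefficient as the Ehrhart polynomial of the Newton polytope of $\kappa_{w,\lambda}$.
\end{corollary}

\begin{proof}
Let $Q_k$ be the convex hull of the vectors $1_{u[k]}$ with $u\leq w$. Up to translation, the Newton polytope is $\sum_ka_kQ_k$ \cite{FMS}. Choose a general flag $V_\bullet\in X_w$, so that $Q_k$ is the matroid polytope of $V_k$ for every $k$.

The permutahedral toric variety $Z$ maps equivariantly onto the closure of the $T$-orbit of $V_\bullet$. Under this map $L_{\omega_k}$ pulls back to the nef line bundle with polytope $Q_k$. Hence $\chi(Z,L_{t\lambda})$ is the Ehrhart polynomial of $\sum_ka_kQ_k$. The fixed points of $Z$ give all the vertices of $Q_k$, so $\rk_k^Z=\rk_k^{\mathrm{id},w}$. Now compare Proposition~\ref{prop:general} with Theorem~\ref{thm:linear}.
\end{proof}

For toric $Z$, the nonnegativity in Proposition~\ref{prop:general} is a case of the results of Castillo and Liu \cite{CL} and of Jochemko and Ravichandran \cite{JR}. Its extension to Richardson varieties is what gives access to the quadratic coefficient in Theorem~\ref{thm:low}.

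\end{document}
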